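\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\NN}{\mathbb N}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[A short proof of the Minh--Trung criteria]{A short proof of the Cohen-Macaulay criteria\\ for powers of two-dimensional\\ squarefree monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minh and Trung determined which ordinary and symbolic powers of the Stanley-Reisner ideal of a graph are Cohen-Macaulay. We give a short proof of their criteria whose only tool is the depth lemma.
\end{abstract}
\maketitle

\section*{Introduction}

Let $S=k[x_1,\dots,x_n]$ be a polynomial ring over a field, $n\ge3$, and let $G$ be a simple graph on $\{1,\dots,n\}$ without isolated vertices. For an edge $e$ put $P_e=(x_i\mid i\notin e)$. The Stanley-Reisner ideal of $G$ and its symbolic powers are
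$$I=\bigcap_{e\in G}P_e,\qquad I^{(m)}=\bigcap_{e\in G}P_e^m.$$
Every unmixed two-dimensional squarefree monomial ideal that contains no variable arises in this way.
\smallskip

Minh and Trung \cite{MT1} decided, for each $m\ge2$, when $I^{(m)}$ and $I^m$ are Cohen-Macaulay. For $I^{(2)}$ the condition is that $G$ have diameter at most $2$. For each higher symbolic power it is that any two disjoint edges lie on a $4$-cycle. For the ordinary powers and $n\ge4$, only the $4$-cycle qualifies, joined by the $5$-cycle when $m=2$. The purpose of this note is to give a short and self-contained proof of these results.
\smallskip

The original proof rests on Takayama's formula \cite{Ta}, which expresses the local cohomology of a monomial quotient through simplicial homology. So do the later proofs of the diameter criterion in \cite{MT2}, \cite{RTY}. The criterion for $m\ge3$ has grown into a characterization of matroids \cite{MT2}, \cite{Va}, \cite{TeT}, for which Varbaro \cite{Va} uses the Cohen-Macaulayness of the symbolic Rees algebra. Bandari and Soleyman Jahan \cite{BS} proved the sufficiency of both conditions by polarizing and constructing shellings. Lyle and Mantero \cite{LM} obtained the whole matroid theorem by polarization.
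\smallskip

For graphs, none of these tools is needed. We embed $S/I^{(m)}$ in $\bigoplus_e S/P_e^m$ and look for socle elements of the cokernel. In each multidegree the direct sum is a space of functions on a set of edges, and the subring consists of the constant functions. One explicit socle element then gives the necessity of both conditions, and each sufficiency takes a few lines, with no enumeration of degrees. Comparing a ring with the sum of its components is a classical device, familiar from Hartshorne's connectedness theorem \cite{Ha}. The sets of edges that occur are those of \cite[Lemma 2.1]{MT1}, and the counting identity for a $4$-cycle used below also comes from \cite{MT1}.
\smallskip

To pass to ordinary powers one must know when $I^{(m)}=I^m$. Here we keep the three obstructing monomials of \cite{MT1}. For the converse, one induction replaces both the case analysis for $m=2$ and the appeal to the theorem of Simis, Vasconcelos and Villarreal on bipartite graphs \cite{SVV}. We also correct a small point: the path on five vertices has to be removed from the list of graphs with $I^{(2)}=I^2$. This does not affect the Cohen-Macaulay criteria.

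\section{A socle criterion}

Fix $m\ge1$. Depth is taken with respect to $\mm=(x_1,\dots,x_n)$. We use the depth lemma \cite[Proposition 1.2.9]{BH}: an exact sequence $0\to R\to T\to C\to0$ of finitely generated $S$-modules gives
\begin{align*}
\depth R&\ge\min\{\depth T,\ \depth C+1\},\\
\depth C&\ge\min\{\depth T,\ \depth R-1\}.
\end{align*}

For a monomial $g$ and an edge $e$, let $d_e(g)$ be the degree of $g$ in the variables $x_i$ with $i\notin e$. Thus $g\in P_e^m$ exactly when $d_e(g)\ge m$. Put
$$E(g)=\{e\in G\mid d_e(g)<m\}.$$
Multiplying $g$ by $x_i$ leaves $d_e(g)$ unchanged if $i\in e$ and raises it by one otherwise. In particular $E(x_ig)\subseteq E(g)$. Call a function $c\colon E(g)\to k$ \emph{locally constant} if it is constant on each of the subsets $E(x_1g),\dots,E(x_ng)$. A function on the empty set counts as constant.

\begin{Lemma}\label{socle}
$I^{(m)}$ is Cohen-Macaulay if and only if, for every monomial $g$, every locally constant function on $E(g)$ is constant.
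\end{Lemma}

\begin{proof}
Embed $R=S/I^{(m)}$ diagonally in $T=\bigoplus_{e\in G}S/P_e^m$. For $e=\{i,j\}$ the module $S/P_e^m$ is finite and free over $k[x_i,x_j]$, so $\depth T=2=\dim R$. By the depth lemma, $R$ is Cohen-Macaulay if and only if $\depth T/R\ge1$. This says that $\mm u\subseteq R$ implies $u\in R$ for $u\in T$, and it suffices to test $\NN^n$-homogeneous elements $u$.

In the multidegree of $g$, the summand $S/P_e^m$ has basis $g$ if $e\in E(g)$ and is zero otherwise. So the elements of $T$ of this multidegree are the families $u=(c(e)g)_{e\in E(g)}$, where $c\colon E(g)\to k$ is any function, and $u\in R$ means that $c$ is constant. The product $x_iu$ is given in the same way by the restriction of $c$ to $E(x_ig)$. Hence $\mm u\subseteq R$ means that $c$ is locally constant.
\end{proof}

Two edges of $E(g)$ through a vertex $i$ both lie in $E(x_ig)$. Therefore:
\begin{equation}\label{meet}
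\text{a locally constant function agrees on edges of $E(g)$ that meet.}
\end{equation}

\section{Cohen-Macaulay symbolic powers}

Both necessary conditions come from the following lemma. We write $\supp h$ for the set of vertices $i$ such that $x_i$ divides the monomial $h$.

\begin{Lemma}\label{test}
Let $m\ge2$ and let $I^{(m)}$ be Cohen-Macaulay. Let $r$ be a vertex and $h$ a monomial of degree $m-1$ whose support lies in an edge. Then some edge containing $r$ meets some edge containing $\supp h$.
\end{Lemma}

\begin{proof}
Let $A$ be the set of edges containing $r$ and $B$ the set of edges containing $\supp h$. Both are nonempty. Suppose that no edge of $A$ meets an edge of $B$, and put
$$g=x_r^{m-1}h.$$
An edge of $A$ misses $\supp h$, and an edge of $B$ misses $r$, so $d_e(g)=m-1$ for $e\in A\cup B$. Any other edge misses $r$ and a vertex of $\supp h$, so it has $d_e(g)\ge m$. Hence $E(g)=A\cup B$, and $E(x_ig)$ consists of the edges of $A\cup B$ through $i$. These lie all in $A$ or all in $B$. The function equal to $1$ on $A$ and $0$ on $B$ is thus locally constant but not constant, contrary to Lemma \ref{socle}.
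\end{proof}

The condition $\diam(G)\le2$ says that any two distinct vertices are adjacent or have a common neighbour. Equivalently, for any vertices $r,s$, some edge through $r$ meets some edge through $s$, where the two edges may coincide.

\begin{Theorem}[{\cite[Theorem 2.3]{MT1}}]\label{CM2}
The second symbolic power of $I$ is Cohen-Macaulay exactly when $\diam(G)\le2$.
\end{Theorem}

\begin{proof}
Necessity is Lemma \ref{test} with $h=x_s$.

Conversely, let $\diam(G)\le2$, let $c$ be locally constant on $E(g)$, and let $e,f\in E(g)$. We must show $c(e)=c(f)$, and by \eqref{meet} we may take $e,f$ disjoint. Since $d_f(g)\le1$, one end of $e$ lies outside $\supp g$. Let $r$ be the other end. Every edge $e'$ through $r$ has $d_{e'}(g)\le d_e(g)$, and so belongs to $E(g)$. Likewise $f$ has an end $s$ such that every edge through $s$ belongs to $E(g)$. Choose edges $e'\ni r$ and $f'\ni s$ that meet. Then \eqref{meet} gives $c(e)=c(e')=c(f')=c(f)$.
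\end{proof}

\begin{Theorem}[{\cite[Theorem 2.4]{MT1}}]\label{CM3}
Let $m\ge3$. Then $I^{(m)}$ is Cohen-Macaulay exactly when any two disjoint edges of $G$ lie on a $4$-cycle.
\end{Theorem}

\begin{proof}
Suppose that $I^{(m)}$ is Cohen-Macaulay. Lemma \ref{test} with $h=x_s^{m-2}x_t$ shows that every vertex outside an edge $\{s,t\}$ is adjacent to $s$ or $t$. Consider two disjoint edges, say $\{1,2\}$ and $\{3,4\}$. If one of $\{1,3\}$, $\{2,4\}$ is not an edge, this property forces both $\{1,4\}$ and $\{2,3\}$ to be edges. Either way we obtain the required $4$-cycle.

Conversely, assume the condition on $G$. Let $c$ be locally constant on $E(g)$ and let $e,f\in E(g)$, which we may again take disjoint. Let $e',f'$ be the other two sides of a $4$-cycle through $e$ and $f$. The two pairs of sides cover the same four vertices, so
$$d_{e'}(g)+d_{f'}(g)=d_e(g)+d_f(g)<2m.$$
Hence $e'$ or $f'$ belongs to $E(g)$. It meets both $e$ and $f$, so $c(e)=c(f)$ by \eqref{meet}.
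\end{proof}

\begin{Corollary}
If one symbolic power $I^{(m)}$ with $m\ge3$ is Cohen-Macaulay, then so are $I$ and all its symbolic powers.
\end{Corollary}

\begin{proof}
The second half of the last proof is valid for every $m\ge1$.
\end{proof}

\section{Equality of symbolic and ordinary powers}

For $n=3$ the ideal $I$ is principal, so $I^{(m)}=I^m$ and this ideal is Cohen-Macaulay for all $m$. From now on let $n\ge4$. We write $C_4$ and $C_5$ for the cycles of length $4$ and $5$, $L_4$ for the path on four vertices, and $2K_2$ for two disjoint edges.
\smallskip

A monomial lies in $I$ exactly when its support is not contained in an edge. Such a monomial involves at least two variables, so $I^m$ contains no monomial of degree less than $2m$. The monomials in the next proof are those of \cite[Section 3]{MT1}.

\begin{Lemma}\label{list}
If $I^{(m)}=I^m$ for some $m\ge2$, then $G$ is $2K_2$, $L_4$, $C_4$ or $C_5$. The last case requires $m=2$.
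\end{Lemma}

\begin{proof}
Suppose that three vertices, say $1,2,3$, are pairwise non-adjacent. Every edge misses two of them, so $(x_1x_2)^{m-1}x_3\in I^{(m)}$. This monomial has degree $2m-1$, a contradiction.

Suppose that $1,2,3$ form a triangle. Every edge misses two of $1,2,3,4$, so $g=(x_1x_2x_3)^{m-1}x_4\in I^{(m)}$. Give $x_1,x_2,x_3$ weight $1$ and the other variables weight $2$. Every monomial of $I$ has weight at least $3$, while $g$ has weight $3m-1$. Hence $g\notin I^m$, again a contradiction.

So neither $G$ nor its complement contains a triangle. It follows that no vertex has three neighbours or three non-neighbours, whence $n\le5$. If $n=5$, all degrees equal $2$ and $G=C_5$. If $n=4$, all degrees are $1$ or $2$, which leaves $2K_2$, $L_4$ and $C_4$.

Finally, let $G$ be the cycle $1,2,3,4,5$ and let $m\ge3$. Every edge misses three vertices, among them $1$ or $3$. Thus $(x_1x_3)^{m-3}x_1x_2x_3x_4x_5$ lies in $I^{(m)}$, although its degree is $2m-1$.
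\end{proof}

These conditions are also sufficient. The induction below is of the kind used by Trung and Tuan \cite[proof of Theorem 2.3]{TrT} for two-dimensional complexes.

\begin{Theorem}[{cf. \cite[Theorems 3.2 and 3.3]{MT1}}]\label{equal}
Let $n\ge4$ and $m\ge2$. The equality $I^{(m)}=I^m$ holds exactly when $G$ is $2K_2$, $L_4$ or $C_4$, or when $m=2$ and $G=C_5$.
\end{Theorem}

\begin{proof}
By Lemma \ref{list}, it remains to show in the listed cases that every monomial $g\in I^{(m)}$ lies in $I^m$.

Label the graphs on four vertices so that each edge joins $\{1,3\}$ to $\{2,4\}$, and use induction on $m$, starting from $I^{(1)}=I$. Both $q=x_1x_3$ and $q=x_2x_4$ satisfy $d_e(q)=1$ for all edges $e$. If one such $q$ divides $g$, then $q\in I$ and $g/q\in I^{(m-1)}=I^{m-1}$, so we are done. Otherwise $g$ involves at most two variables. As $g\in I$, we have $g=x_i^ax_j^b$ for a non-edge $\{i,j\}$. An edge through $j$ gives $a\ge m$, and an edge through $i$ gives $b\ge m$. So $g$ is a multiple of $(x_ix_j)^m\in I^m$.

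Now let $G$ be the cycle $1,2,3,4,5$ and let $m=2$. If every variable divides $g$, then so does $(x_1x_3)(x_2x_4)\in I^2$. Otherwise we may assume $g\in k[x_1,\dots,x_4]$. Let $J=(x_1x_3,x_1x_4,x_2x_4)$ be the ideal of the path $1,2,3,4$ in this ring. The edges of the path are edges of $G$, so $g\in J^{(2)}$. By the previous case $J^{(2)}=J^2$, and $J^2\subseteq I^2$.
\end{proof}

\begin{Example}
{\rm For the path $1,2,3,4,5$ we have $x_1x_3x_5\in I^{(2)}\setminus I^2$. This graph must therefore be excluded from \cite[Theorem 3.2]{MT1}, whose arXiv version allows paths on five vertices.}
\end{Example}

\begin{Corollary}[{\cite[Corollaries 3.4 and 3.5]{MT1}}]
Let $n\ge4$ and $m\ge2$. Then $I^m$ is Cohen-Macaulay exactly when $G=C_4$, or when $m=2$ and $G=C_5$.
\end{Corollary}

\begin{proof}
A Cohen-Macaulay ideal has no embedded primes. So $I^m$ is Cohen-Macaulay if and only if $I^m=I^{(m)}$ and $I^{(m)}$ is Cohen-Macaulay. Among the graphs of Theorem \ref{equal}, $2K_2$ and $L_4$ fail the conditions of both Theorem \ref{CM2} and Theorem \ref{CM3}. The graph $C_4$ satisfies both, and $C_5$ has diameter $2$.
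\end{proof}

\end{document}
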